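\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Symplectic Automorphisms of Zero Entropy on Manifolds of $K3^{[n]}$-Type Act Trivially on Discriminant Groups Unless $n=3,4,5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Symplectic automorphisms of finite order of a hyperk\"ahler manifold of $K3^{[n]}$-type act trivially on the discriminant group of the second cohomology lattice. We extend this to all symplectic automorphisms of zero entropy when $n\notin\{3,4,5\}$. The extension fails for each of these three values, and it fails in positive entropy for every $n\ge3$.
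\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type, $n\ge2$, and put $H=H^2(X,\Z)$. The discriminant group $A_H$ is cyclic of order $2n-2$, and automorphisms act on it by $\pm\id$ \cite[Lemma~9.2]{Mar}. The minus sign occurs for antisymplectic involutions \cite{CCC} and for symplectic birational involutions \cite{DMP}. It does not occur for symplectic automorphisms of finite order. This was stated by Mongardi \cite{Mon} and proved in full by Fu, Wang and Zheng \cite[Theorem~1.1]{FWZ}, and it underlies the study of finite symplectic groups through the Leech lattice \cite{Mon,FWZ2}. We determine how far the finiteness hypothesis can be removed.

An automorphism $\varphi$ has entropy $n\log\lambda(\varphi)$, where $\lambda(\varphi)$ is the spectral radius of $\varphi^*$ on $H$ \cite{Og2}. Automorphisms of finite order have zero entropy, and so do all automorphisms preserving a Lagrangian fibration.

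\begin{theorem}\label{thm:main}
Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type with $n\notin\{3,4,5\}$. Then every symplectic automorphism of $X$ of zero entropy acts trivially on $A_H$. For each $n\in\{3,4,5\}$, some projective manifold of $K3^{[n]}$-type has a symplectic automorphism of zero entropy acting on $A_H$ as $-\id$.
\end{theorem}

The entropy hypothesis cannot be dropped.

\begin{theorem}\label{thm:positive}
For every $n\ge3$, some projective manifold of $K3^{[n]}$-type has a symplectic automorphism of positive entropy acting on $A_H$ as $-\id$. Every such automorphism $\varphi$ satisfies $\lambda(\varphi)>2^{-20}(n-1)-3$.
\end{theorem}

An automorphism of zero entropy and infinite order fixes an isotropic vector $e$ of the Mukai lattice, and acts with finite order on $e^\perp/e$. Its translation part is recorded by a character. Write $M=\mathrm{II}_{3,19}$ and $S_g(M)=(M^g)^\perp$.

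\begin{definition}\label{def:triple}
An \emph{admissible triple} $(g,\chi,v)$ consists of
\begin{itemize}
\item an isometry $g\in O(M)$ of finite order fixing a positive-definite plane pointwise;
\item a $g$-invariant character $\chi\colon N\to\Q/\Z$ of $N=S_g(M)$;
\item a primitive vector $v$ of $N_0=\ker\chi$ with $gv=-v$ and $v^2=2m>0$.
\end{itemize}
A \emph{short vector} is an $a\in N_0\setminus\Q v$ with $a^2\ge-2$ and $|(a,v)|\le m$.
\end{definition}

\begin{theorem}\label{thm:lattice}
Every admissible triple with $m\ge5$ has a short vector.
\end{theorem}
\begin{proof}
To a minimal counterexample, Lemma~\ref{lem:roots} attaches an isometry $h$ of order $2$, $4$ or $8$. These orders are excluded by Propositions~\ref{prop:two}, \ref{prop:four} and \ref{prop:eight}.
\end{proof}

The bound is sharp: Section~\ref{sec:examples} gives triples without short vectors for $m=2,3,4$.

Several tools come from \cite{FWZ}: short vectors, the packing bound for the projection along $v$, the use of Vinberg's chambers and Voronoi cells, and the unimodular overlattice $K$. The use of sphere packings goes back to \cite{GGOV}. We also quote \cite{FWZ} for automorphisms of finite order.

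Two difficulties are new. Short vectors must be found in $\ker\chi$, and $N\cap v^\perp$ may contain roots, so $g^2$ need not come from a K3 surface. We remove the roots by a Weyl group element. We then split $v$ into vectors of nonnegative square and show that $\chi$ must vanish on one of the pieces, after a correction.

\section{Roots and Decompositions}\label{sec:roots}
In Sections~\ref{sec:roots}--\ref{sec:higher}, $(g,\chi,v)$ is an admissible triple with $m\ge5$ and no short vector. Passing to an odd power, we assume that $\ord(g)$, and hence the order of $\chi$, is a power of $2$. Among such triples we take $\rk N$ minimal. The lattice $N$ is hyperbolic. Put $\deg x=(x,v)$. We call $x$ \emph{nonnegative} if $x^2\ge0$ and $\deg x>0$, and \emph{positive} if moreover $x^2>0$. A vector of $N_0$ with degree in $(0,m]$ never lies in $\Q v$.

\subsection{Roots Orthogonal to $v$}
Let $R$ be the root system of vectors of square $-2$ in $N\cap v^\perp$. The character $\chi$ vanishes on no element of $R$.

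\begin{lemma}\label{lem:roots}
Let $R_1$ be a component of $R$, with $g$-orbit of length $j$.
\begin{enumerate}
\item We have $j\ge2$ and $R_1=\{\varepsilon_a-\varepsilon_b:a\ne b\in\Z/k\}$, where $k$ is a power of $2$ and $\chi(\varepsilon_a-\varepsilon_b)=(a-b)/k$. On $R_1$, $g^j$ acts as the Weyl group element $\varepsilon_a\mapsto\varepsilon_{a+c}$, with $c$ odd. We call $k$ the \emph{size} of $R_1$.
\item Let $w$ be the product of these Weyl group elements over one representative of each orbit, and put $h=gw^{-1}$ and $N'=S_h(M)$. Then $hv=-v$ and $N'\subset N$. The $h$-orbit of a root of $R_1$ consists of $j$ orthogonal roots, $N'\cap v^\perp$ has no roots, and $\ord(h)\in\{2,4,8\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\chi=(\,\cdot\,,\xi)$ on $R_1$. Then $\xi$ is interior to an alcove. The map $x\mapsto g^j(x-\xi)+\xi$ is $g^j$ followed by translation by a weight, so it preserves this alcove. Hence $g^j$ permutes the extended simple roots. It fixes no nonzero vector in their span, because $N^g=0$. Proper subsets of them are linearly independent, so the permutation is transitive. Thus $R_1$ has type $A_{k-1}$ and $g^j$ rotates the extended diagram. The $k$ barycentric coordinates of $\xi$ are congruent modulo $\Z$, so they all equal $1/k$. If $j=1$, cancelling the Weyl group element on $R_1$ gives a triple with coinvariant lattice $N\cap R_1^\perp$, against minimality. This proves (1).

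By construction $h$ fixes $M^g$, agrees with $g$ on $R^\perp$, and satisfies $h^j=1$ on $R_1$. No root of $R$ has orbit sum zero, so none lies in $N'$.

Now $h^2$ fixes a positive three-space and has a rootless coinvariant lattice. By the Torelli theorem it is induced by a symplectic automorphism of a K3 surface. Such an automorphism has order at most $8$. Its coinvariant lattice is $E_8(-2)$ in order $2$ and has rank $14$ in order $4$ \cite{Nik1,Mor}. If $\ord(h)=16$, then $\ker(h^4+1)$ has dimension $14-8=6$, which is not a multiple of $4$. So $\ord(h)\le8$.
\end{proof}

For $y\in N$ we have
\begin{equation}\label{eq:inv}
\chi(y)-\chi(hy)=\chi(y-w^{-1}y).
\end{equation}
Hence $\chi$ is $h$-invariant on $R$. Also $k\chi(hy)=k\chi(y)$ whenever $y$ is orthogonal to all components of size greater than $k$.

\begin{lemma}\label{lem:adjust}
Let $y\in N$ satisfy $y^2\ge-2$ and $0<\deg y\le m$. Then $\chi(y)\ne0$. If $R_1$ is a component of size $k$, and either $y^2\ge0$ or $y\not\perp R_1$, then $k\chi(y)\ne0$.
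\end{lemma}
\begin{proof}
The first assertion is our assumption. Suppose $k\chi(y)=0$ and $y^2\ge0$. The roots $\alpha\in R_1$ with $\chi(\alpha)=-\chi(y)$ sum to zero, so one has $(y,\alpha)\ge0$. Then $y+\alpha$ is short.

Suppose $y^2=-2$ and $y\not\perp R_1$. If $|(y,\alpha)|\ge2$ for some $\alpha\in R_1$, the first case applies to one of $y\pm\alpha$. Otherwise $y$ projects to a nonzero minuscule weight. Its Weyl orbit is indexed by the $i$-element subsets of $\Z/k$ for some $0<i<k$. The sums of these subsets take all values in $\Z/k$, so a conjugate of $y$ is short.
\end{proof}

Put $V=\ker(h+1)\subset N_\Q$.

\begin{lemma}\label{lem:average}
Let $y,y'\in N'$ have square at least $-2$ and degree at most $m/2$, and suppose their $V$-components $x,x'$ are nonnegative. Then $x$ is isotropic, $x\perp R$, and $2\chi(y)\ne0$. If $x,x'$ are not proportional, then $\chi(y)\ne\pm\chi(y')$.
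\end{lemma}
\begin{proof}
Since all orbit lengths are even, $\ker(g+1)=V\cap R^\perp$. Let $\pi$ be the projection to this space. Averaged over $i$, both $(y,g^{2i}y')$ and $(y,-g^{2i+1}y')$ equal $(\pi y,\pi y')$. If this is positive, there are vectors $y+g^{2i}y'$ and $y-g^{2i'+1}y'$ of square at least $-2$ and degree in $(0,m]$. So $\chi(y)\ne\pm\chi(y')$.

Taking $y'=y$ gives $(\pi y)^2\le0$. As $(\pi y)^2\ge x^2$, with equality only if $x\perp R$, the claims on $x$ follow, and so does the last assertion. Finally, the numbers $(y,g^{2i}y)$ average to zero. Either $y^2\ge0$ or one of them is positive, so some $y+g^{2i}y$ has square at least $-2$. Hence $2\chi(y)\ne0$.
\end{proof}

\subsection{Nonnegative Vectors}
In a hyperbolic lattice $L$, a \emph{decomposition} of a vector expresses it as a sum of nonnegative vectors of $L$. Its \emph{length} is the largest possible number of summands. A \emph{part} of $v$ is a nonnegative $x\in L$ with $v-x$ nonnegative. Every nonnegative vector of degree at most $v^2/2$ is a part. For any part $x$, whichever of $x,v-x$ has the smaller square has degree at most $v^2/2$.

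Let $e,f$ be the standard basis of $U$, and let $Q$ be even and positive definite. Eichler translations and the exchange of $e,f$ move any positive vector of $U\oplus Q(-1)$ to the form
\begin{equation}\label{eq:reduced}
ae+bf+z,\qquad 0<a\le b,\qquad z\in a\operatorname{Vor}(Q),
\end{equation}
where $\operatorname{Vor}(Q)$ is the Voronoi cell. Indeed, a translation achieves the last condition, and each exchange lowers $a$.

Call a positive $u\in L$ \emph{special} if $u^2=2$ and $u\in2L^\vee$.

\begin{lemma}\label{lem:length}
Let $L=U\oplus Q(-1)$ with $Q\in\{0,D_4,D_4\oplus A_1,D_6,E_7,E_8\}$. A positive vector of length $1$ is special. A positive vector $w$ of length $2$ is of one of the following types.
\begin{enumerate}
\item[(i)] $w$ is a sum of two isotropic vectors with product $1$.
\item[(ii)] $w^2=4$, and $w$ has at least three decompositions into two isotropic vectors, and at least five if $Q\ne D_4\oplus A_1$. Summands of different decompositions have product $1$.
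\item[(iii)] $w=2u-\theta$, where $u$ is special and $\theta\in u^\perp$ is zero or a root.
\end{enumerate}
Special vectors exist only for $Q=D_4\oplus A_1,D_6,E_7$, and then $u^\perp(-1)=D_6,E_7,E_8$, respectively.
\end{lemma}
\begin{proof}
The last sentence follows from $L=\Z u\oplus u^\perp$. Each vertex of $\operatorname{Vor}(Q)$ has norm at most $1$, or has norm $3/2$ and lies in $Q^\vee$ \cite[Ch.~21]{CS}. Write $w$ as in \eqref{eq:reduced}, so that $w^2\ge2a(b-a)+a^2/2$.

Suppose $b=a$ and $|z|^2>a^2$. Some vertex $\eta$ has $\ip z\eta\ge|z|^2/a>|z|$, so $|\eta|>1$. Then $u=2e+2f+2\eta$ is special and
\begin{equation}\label{eq:special}
(w,u)\le2w^2/a.
\end{equation}
If $w^2<2a$, then $a=b=2$ and $w^2=2$, and \eqref{eq:special} gives $w=u$. So unless $w$ is special, $w-f$ is nonnegative.

If $w$ has length $2$, then $w-f$ is isotropic or special. Thus $(a,w^2)$ is one of $(1,2)$, $(2,4)$, $(2,6)$, $(3,6)$, $(4,8)$, $(4,10)$. The first pair gives (i) and the third gives (iii). For the last three, \eqref{eq:special} applies and forces $(w,u)=4$, which again gives (iii).

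For $(2,4)$ we have $b=2$ and $|z|^2=4$. Then $w$ has the summands $e$, $f$, and $e+f+\theta$ for each root $\theta$ with $\ip\theta z=2$. There are at least two such roots, and at least six if $Q\ne D_4\oplus A_1$. Each summand has product $2$ with $w$, hence product $1$ with both summands of any other decomposition.
\end{proof}

\section{Order Two Case}
Assume $h^2=1$. Then $N'$ is $2$-elementary of some rank $r$, and $|\det N'|\le2^{22-r}$. The vectors $\alpha-h\alpha$, $\alpha\in R$, span a lattice $D\subset N'\cap\ker\chi$, with one summand $A_{k-1}(-2)$ for each orbit of components. Since $(y,\alpha-h\alpha)=2(y,\alpha)$ for $y\in N'$, we have $D\subset2N'^\vee$. On $N'\cap D^\perp$ we have $g=-1$, so $2\chi=0$ there. The vectors $\alpha+h\alpha$ show that $\rho=\rk D\le20-r$.

\subsection{Sphere Packing Bounds}
Let $\delta_d$ be the largest center density of a lattice packing in dimension $d$, with $\delta_0=1$. Classically, $\delta_5^2=1/128$, $\delta_6^2=1/192$ and $\delta_d\le1$ for $d\le6$ \cite[Ch.~1]{CS}. By \cite[Table~3]{CE},
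\[
\delta_d<0.07\ \ (7\le d\le13),\qquad\delta_d<0.091\ \ (d=14,15),\qquad\delta_d<0.213\ \ (16\le d\le19).
\]
Let $Y$ be an even hyperbolic lattice containing $v$ as a primitive vector and containing no short vector. The projection of $Y$ to $v^\perp$, with its sign reversed, has minimum at least $4$ and determinant $|\det Y|/v^2$. As in \cite[Lemma~2.1]{FWZ}, this gives
\begin{equation}\label{eq:pack}
2m\le|\det Y|\,\delta_{\rk Y-1}^2.
\end{equation}

\begin{lemma}\label{lem:rank}
Either $r\le12$, or $r=13$ and $m=5$.
\end{lemma}
\begin{proof}
The index of $D\oplus D^\perp$ in $N'$ is at most $[2D^\vee:D]=\prod k$, the product being over the summands of $D$. So $|\det D^\perp|\le2^{22-r}\prod k2^{1-k}$. Applying \eqref{eq:pack} to $Y=D^\perp\cap N_0$ gives
\[
m\le2^{23-r}\delta_d^2\prod k2^{1-k},\qquad 2r-21\le d=r-\rho-1\le r-1.
\]
For $r\ge14$ this gives $m<3$. For $r=13$ it gives $m<6$, unless $\rho=7$ and all sizes equal $2$. In that case $\ord(g)=4$ and $\rk M^g=2$, so $|\det N|\le16$ and $[N:N_0]\le4$. Then \eqref{eq:pack} for $Y=N_0$ gives $2m\le256\,\delta_{19}^2<12$.
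\end{proof}

\subsection{Vinberg's Chambers}
The alternating form on $N'/2N'^\vee$ is nondegenerate. The preimage of a Lagrangian subspace containing the class of $v$ has the form $L(2)$, with $L$ unimodular of rank $r$, and it contains $v$ and $D$. For the rest of this section, squares and degrees refer to the form $x\cdot y=(x,y)/2$ of $L$. In particular $v\cdot v=m$. A \emph{line} is a vector of square $-1$.

Let $k$ be the largest size of a component, with $k=1$ if $R=\emptyset$. Let $D_{\max}\subset D$ be the sum of the summands of size $k$. By \eqref{eq:inv}, $k\chi$ has order at most $2$ on $L$. Call a vector \emph{even} if $k\chi$ vanishes on it, and \emph{odd} otherwise. Lemmas~\ref{lem:roots} and \ref{lem:adjust} give the following.
\begin{enumerate}
\item[(a)] Every part of $v$ is odd. Hence $v$ has length at most $2$, and every nonnegative vector has degree greater than $m/4$.
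\item[(b)] No line has degree $0$. If $l$ is an even line with $|l\cdot v|\le m/2$, then $R\ne\emptyset$, $l\perp D_{\max}$ and $\chi(l)\ne0$.
\item[(c)] If $R\ne\emptyset$, then $x$ is odd exactly when $x\cdot\beta$ is odd. Here $\beta$ is the sum of $k/2$ orthogonal vectors of square $-2$ from each summand of $D_{\max}$.
\end{enumerate}
To see (c), let $x$ project to the weight $\sum x_a\varepsilon_a$ of a representative component of size $k'$. By \eqref{eq:inv}, this component contributes $c\sum x_a/k'$ to $2\chi(x)$. If $k'=k$, then $\sum x_a$ is congruent modulo $2$ to the product of $x$ with $(\varepsilon_1-\varepsilon_0)+(\varepsilon_3-\varepsilon_2)+\cdots$.

\begin{proposition}\label{prop:two}
We have $\ord(h)\ne2$.
\end{proposition}
\begin{proof}
If $L$ is $U$ or $\mathrm{II}_{1,9}$, then (a) and Lemma~\ref{lem:length} give $m\le4$. The same bound is immediate for $I_{1,0}$ and $I_{1,1}$. So $L=I_{1,s}$ with $2\le s\le12$, and $m=5$ if $s=12$.

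Let $e_0,\dots,e_s$ be the standard basis and write $v=(a;b_1,\dots,b_s)=ae_0-\sum b_ie_i$. Terms with index greater than $s$ are read as zero. By \cite{Vin}, the simple roots of $L$ are the $e_i-e_{i+1}$, the vector $e_0-e_1-e_2-e_3$, and, for $s\ge10$, the vector $3e_0-e_1-\dots-e_{11}$. We may assume that $v$ has nonnegative product with all of them. Then $b_s>0$ by (b). Put
\[
f=e_0-e_1,\qquad E=3e_0-e_1-\dots-e_9,\qquad p=f\cdot v,\qquad d=E\cdot v.
\]

\emph{Step 1: $m<2p$.} Otherwise $f$ is a part, hence odd. For $2\le i\le s$, the lines $e_i$ and $f-e_i$ have degrees in $(0,p)$, and one of them is even. This gives $s-1$ orthogonal even lines $l_i$, of degrees $c_1\ge c_2\ge\cdots$.

By (b), their rank-two unimodular complement contains $D_{\max}\ne0$. So it is $U$, with a basis $f,f'$, and $k=2$ and $D=\Z(f-f')$. Put $u=f+f'$. Then
\[
v=pu-\sum c_il_i,\qquad\chi(u)=2\chi(f)=\tfrac12,\qquad\chi(l_i)=\tfrac12.
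\]
If $s\le3$, then $u-\sum l_i$ is an even part, against (a). Otherwise the line $u-l_1-l_2-l_3$ lies in $\ker\chi$. Its degree is $2p-\sigma>-m/2$, where $\sigma=c_1+c_2+c_3\ge3$. By (b), $2p-\sigma>m/2\ge p$. Hence $\sigma<p$ and $m<4p-6$. But $\sum c_i^2\le c_1^2+c_2^2+9c_3^2\le\frac{11}9\sigma^2$, so $m\ge\frac79p^2>4p-6$, a contradiction.

\emph{Step 2: $d\in\{2,3\}$.} By (a), $d>m/4$, so $d\ge2$. Put $c=b_9$ and
\[
w=(a-3c;b_1-c,\dots,b_8-c).
\]
This is a nonnegative integral combination of $\omega_0=e_0$, $\omega_1=f$, $\omega_2=(2;1,1)$ and $\omega_j=(3;1^j)$ for $3\le j\le8$. We have
\begin{equation}\label{eq:m}
\begin{gathered}
d=E\cdot w,\qquad p=f\cdot w+2c,\qquad m=w^2+2dc-b_{10}^2-b_{11}^2-b_{12}^2,\\
b_{10}\le c,\qquad b_{10}+b_{11}\le d.
\end{gathered}
\end{equation}
On $\omega_0,\dots,\omega_8$, the function $E\cdot w$ takes the values $3,2,4,6,5,4,3,2,1$. The function $q(w)=w^2-2f\cdot w$ takes the values $-1,0,0,2,1,0,-1,-2,-3$. Adding some $\omega_j$ to a nonzero $w$ does not decrease $q$, except for $\omega_8+\omega_8$. The minimal sums with $d\ge4$ are
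\begin{gather*}
\omega_2,\ \omega_3,\ \omega_4,\ \omega_5,\qquad\text{sums of two of }\omega_0,\omega_1,\omega_6,\omega_7,\\
\omega_0+\omega_8,\quad\omega_6+\omega_8,\quad\omega_1+2\omega_8,\quad\omega_7+2\omega_8,\quad4\omega_8,
\end{gather*}
and all have $q\ge0$. So if $d\ge4$ and $s\le11$, then $m\ge w^2+dc\ge2p$, against Step 1.

If $d\ge4$ and $s=12$, then $5=m\ge w^2+\min(2d-3,d^2/4)$, so $d=4$ and $w^2\le1$. This forces $w=2\omega_1$, and then $m=5$ forces $c=1$. So $p=2$, again against Step 1.

The remaining possibilities for $w$ are as follows.
\[
\begin{array}{c|ccc|ccccc}
w&\omega_1&\omega_7&2\omega_8&\omega_0&\omega_6&\omega_1+\omega_8&\omega_7+\omega_8&3\omega_8\\\hline
d&2&2&2&3&3&3&3&3\\
w^2&0&2&4&1&3&5&7&9\\
f\cdot w&0&2&4&1&2&2&4&6
\end{array}
\]

\emph{Step 3: $R\ne\emptyset$.} Suppose $R=\emptyset$ and $s\ge10$. If $E$ is odd, one of the lines $e_{10}$ and $E-e_{10}$ is even, and both have degree at most $2$. If $E$ is even, it is not a part, so $(d,m)=(3,5)$ and $v-E$ is an even line of degree $2$. Both contradict (b).

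Suppose $R=\emptyset$ and $s\le9$. By \eqref{eq:m} and the table, the conditions $5\le m<\min(4d,2p)$ leave $v=3\omega_8$, $(6;2^7,1)$ or $(6;2^7,1^2)$. The first has length $3$. For the other two, $E$ and $E+e_s$ are parts. So $e_s$ is an even line of degree $1$, against (b).

\emph{Step 4: $E$ is not a part.} Otherwise $E\cdot\beta$ is odd. The roots orthogonal to $v$ are generated by the simple roots orthogonal to $v$. The only simple root of square $-2$ not orthogonal to $E$ is $e_9-e_{10}$. So $s\ge10$ and $c=b_{10}$. Moreover $c<d$, since the line $E-e_{10}$ has positive degree.

The vector $E'=E+e_9-e_{10}$ is also a part, so $E+E'$ is even and is not a part. Its square is $2$, so $m\le4d-3$. By \eqref{eq:m}, the table and Step 1, $v$ is one of
\[
(6;2^7,1^3),\quad(9;3^8,1^4),\quad(6;2^6,1^5),\quad(7;2^{10}),\quad(7;2^{10},1).
\]
Let $\Sigma$ be the irreducible root lattice in $v^\perp$ containing $e_9-e_{10}$. For the first three vectors it has type $A_2,A_4,A_4$. All Weyl conjugates of $E$ are odd and their differences generate $\Sigma$, so $\beta\cdot\Sigma\subset2\Z$. Since $\det\Sigma$ is odd, the $\Sigma$-component of $\beta$ lies in $2\Sigma$. Then $E\cdot\beta$ is even, a contradiction.

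For the last two vectors, put $E_i=(3;1^{10})+e_i$ for $1\le i\le10$, and $Z=(10;3^{10})$. The $E_i$ are parts and sum to $3Z$, so $Z$ is even. Then $Z-E_1-E_2$ is isotropic of degree $4\le m/2$, so it is an even part. This contradicts (a).

\emph{Step 5.} By Step 4, $(d,m)=(3,5)$. Now \eqref{eq:m}, the table and Step 1 give $v=(4;1^{11})$. The roots orthogonal to $v$ are the $e_i-e_j$, so we may assume $\beta=(e_1-e_2)+\dots+(e_{2t-1}-e_{2t})$. If $t\ge2$, the line $e_0-e_1-e_3$ contradicts (b). If $t=1$, then $D=\Z\beta$. The lines $e_4$, $e_0-e_3-e_4$ and $v-e_0+e_3$ lie in $D^\perp$, have degrees $1,2,2$, and sum to $v$. Since $2\chi=0$ on $D^\perp$, one of them lies in $\ker\chi$. This contradicts (b).
\end{proof}

\section{Higher Order Cases}\label{sec:higher}
\subsection{The Unimodular Reduction}
Assume $q=\ord(h)\in\{4,8\}$, and put
\[
\gamma=h^{q/4},\qquad\iota=\gamma^2,\qquad I=M^\iota,\qquad C=I^\perp\simeq E_8(-2).
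\]
We also give $C$ the form $\ip xy=-\frac12(x,y)$, which makes it $E_8$. A component of $R$ is \emph{moved} if its orbit has length $q$. The other components are \emph{fixed}; they lie in $I$.

Gluing identifies $A_I$ with $C/2C$. The subgroup $W=(1-\gamma)C/2C$ is isotropic of order $16$, and it is the fixed subgroup of $\gamma$. As in \cite[\S3.1]{FWZ}, it defines an $h$-stable even unimodular overlattice $K\simeq\mathrm{II}_{3,11}$ of $I$. Write $\cl\colon K\to W$ for the quotient by $I$.

The \emph{lifts} of $x\in K$ are the vectors $x+b/2\in M$ with $b\in\cl(x)$. If $\cl(x)=0$, the \emph{minimal lift} is $x$. Otherwise the minimal lifts are the sixteen vectors $x\pm b_i/2$, where $b_1,\dots,b_8$ are orthogonal and $\ip{b_i}{b_i}=4$. They have square $x^2-2$.

The module $C/2C$ is free over $\mathbb F_2[h]/(h^{q/2}-1)$. Lifting a basis to $I^\vee$ gives an $h$-stable splitting $I\otimes\Z_2=J\perp J'$. Here $J$ is free over $\Z_2[h]/(h^{q/2}-1)$, and $J(\frac12)$ and $J'$ are even unimodular of ranks $8$ and $6$. Then
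\begin{equation}\label{eq:K}
K\otimes\Z_2=\tfrac12J^\gamma\perp\tfrac12J^{-\gamma}\perp J',
\end{equation}
and the first two summands are unimodular of rank $4$. Hence the $2$-elementary lattices $K_\pm=K^{\pm\gamma}$ satisfy $\rk K_\pm-\ell\ge4$, where $2^\ell$ is the common order of their discriminant groups. Moreover $(I^\vee)^{-\gamma}=K_-$. The map $\cl\colon K_-\to W$ is surjective and its kernel contains $2K_-^\vee$, with equality if $\rk K_--\ell=4$.

\begin{lemma}\label{lem:C}
A nonzero $\gamma$-invariant character of $C$ has the form $\frac12\ip\cdot c$ with $0\ne c\in W$. Let $C_0$ be its kernel.
\begin{enumerate}
\item The sixteen vectors $\pm b_i/2$ attached to $c$ are congruent modulo $C_0$. For any other nonzero class of $W$ they form two classes, which after renumbering are $i\le4$ and $i\ge5$.
\item Every coset of $C_0$ in $C_\Q$ contains a vector of square at least $-4$. The inequality can be made strict unless the coset lies in $C\cup(c/2+C)$.
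\end{enumerate}
\end{lemma}
\begin{proof}
The character factors through $C/(1-\gamma)C$, which gives the first claim. For (1), use the standard coordinates of $E_8$ with $b_i=2\varepsilon_i$. Any other nonzero class of $W$ is represented by a vector with four entries $\pm1$ and four entries $0$. For (2), $C_0$ is a copy of $D_8$. Its squared covering radius is $2$, and its deep holes lie in its dual.
\end{proof}

\begin{lemma}\label{lem:moved}
Let $x\in K\cap N'_\Q$ be nonnegative of degree at most $m$. Let $k$ be $1$ or the size of a moved component. Then $k\chi$ does not vanish on all minimal lifts of $x$.
\end{lemma}
\begin{proof}
Either the minimal lifts are nonnegative, or they have square $-2$ and their span contains $C$. A moved component is not orthogonal to $C$, so Lemma~\ref{lem:adjust} applies.
\end{proof}

\subsection{Order Four}
Let $q=4$ and $L=K_-$. Then $N'$ consists of the lifts of vectors of $L$. We have $\rk L-\ell\ge4$ and $\rk L+\ell\le10$. By \cite[Theorem~3.6.2]{Nik2}, $L$ is one of the lattices of Lemma~\ref{lem:length}, with $Q\ne0$. Roots of $L\cap v^\perp$ have nonzero class, because $N'\cap v^\perp$ has no roots.

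Let $L_1\subset L$ be the sublattice orthogonal to all fixed components. Let $k$ be the largest size of a moved component, or $1$ if there is none. Then $\chi'=k\chi$ is $h$-invariant on the lifts of $L_1$.

Suppose $\chi'(C)\ne0$. Let $c$ be as in Lemma~\ref{lem:C}, and put $L_c=L_1\cap\cl^{-1}\{0,c\}$. The formula
\[
2\chi'(x+b/2)=\chi'\bigl((1+h)b/2\bigr)
\]
defines a character of $L_1$ of order at most $2$ that vanishes on $L_c$. Call $x\in L_1$ \emph{even} or \emph{odd} according to its value. On $L_c$, the value of $\chi'$ at a minimal lift is a character $\tau$ of order at most $2$, and $\tau(v)=0$.

\begin{lemma}\label{lem:even}
If $\chi'(C)=0$, then $v$ has no decomposition into three vectors of $L_1$. If $\chi'(C)\ne0$, then every even part $x\in L_1$ lies in $L_c$ and has $\tau(x)=\frac12$. If moreover $R=\emptyset$, then $x$ or $v-x$ is isotropic.
\end{lemma}
\begin{proof}
If $\chi'(C)=0$, then $\chi'$ descends to a character of $L_1$ of order at most $2$. By Lemma~\ref{lem:moved} it is nonzero on every part, so three parts cannot sum to $v$.

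Let $\chi'(C)\ne0$ and let $x$ be an even part. We may assume $\deg x\le m$. If $x\in L_c$, Lemma~\ref{lem:moved} gives $\tau(x)=\frac12$. If $R=\emptyset$ and $x^2>0$, Lemma~\ref{lem:C}(2) gives a short lift of $x$. It remains to exclude $x\notin L_c$.

In that case $\chi'$ vanishes on the eight lifts $x\pm b_i/2$ with $i\le4$. By Lemma~\ref{lem:adjust}, $k\ge2$ and these lifts are orthogonal to all moved components of size $k$. Let $\Delta,\Delta'\simeq D_4$ be the intersections of $C$ with the spans of $b_1,\dots,b_4$ and of $b_5,\dots,b_8$. Both are $h$-stable, and $(1-h)\Delta^\vee=\Delta$ and $(1-h)\Delta'^\vee=\Delta'$, with duals taken for $\ip\cdot\cdot$.

For $\alpha$ in an orbit of moved components of size $k$, the vectors $\alpha-\iota\alpha$ span a sublattice of $\Delta'$ of rank $2(k-1)$. So $k=2$. Hence $\chi=\frac12$ on the eight lifts, and $\chi(\Delta)=0$. Let $\rho\in\Delta'$ be the sum of the $\alpha-\iota\alpha$, with one root $\alpha$ from each moved representative component. Then $\chi(\rho)=0$, and \eqref{eq:inv} reads
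\[
\chi((1-h)y)=\tfrac12\ip y\rho\qquad(y\in C).
\]
Choose $y$ with $\Delta'$-component $(1+h)\rho/2\in\Delta'^\vee$. Then $(1-h)y\in\rho+\Delta$, so $4$ divides $\ip\rho\rho$. In $D_4$ this means $\rho\in2\Delta'^\vee=(1-h)\Delta'$. For all $y\in C$ we then get
\[
\chi'(y)=\chi((1-h)(1+h)y)=\tfrac12\ip{(1+h)y}\rho=0,
\]
a contradiction.
\end{proof}

It follows that, when $\chi'(C)\ne0$, a decomposition of $v$ in $L_1$ with at least three summands has at most one even summand. With three summands it has exactly one, and with four it has none.

\begin{proposition}\label{prop:four}
We have $\ord(h)\ne4$.
\end{proposition}
\begin{proof}
Since $v^2\ge10$, the length of $v$ is at least $3$ by Lemma~\ref{lem:length}. So if $R=\emptyset$, then $\chi'(C)\ne0$. If $R\ne\emptyset$, then
\begin{equation}\label{eq:nodouble}
\deg x>m/2\quad\text{for all nonnegative }x\in L.
\end{equation}
Indeed, otherwise $x\perp R$ by Lemma~\ref{lem:average}. Then $2x\in N'$ has $2\chi(2x)=0$, against Lemma~\ref{lem:adjust}.

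\emph{Step 1: the length is $3$.} Take a decomposition with four summands. Then $R=\emptyset$ by \eqref{eq:nodouble}, and every sum of two summands is even. So each of the three pairings contains a pair of proportional isotropic vectors. Hence three summands are multiples of one primitive isotropic vector $f$. They all equal $f$, because $\tau(4f)=0$ shows that $4f$ is not a part.

Apply this to the decompositions of $v$ containing $f$ twice. It shows that every decomposition of $v-2f$ into two vectors involves $f$. So $v-2f$ has length $2$. In types (ii) and (iii) no isotropic vector occurs in every decomposition, so it has type (i). Then $v^2=6$, a contradiction.

From now on, a \emph{triple} is a decomposition of $v$ into three vectors. Each summand has length $1$, and each sum of two summands has length $2$.

\emph{Step 2: no triple contains a special vector $u$.} By Lemma~\ref{lem:length}, the other two summands would have product $2$ with $u$. So they are $u-\theta_1$ and $u-\theta_2$, where each $\theta_i\in u^\perp$ is zero or a root.

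Suppose $R=\emptyset$. The vector $u$ has class zero, so it is even, and $v-u$ is isotropic. Thus $\theta_1=\theta_2=\theta$ is a root and $u-\theta$ is odd. For each root $\theta'\in u^\perp$ with $(\theta,\theta')=-1$ we have the triple
\[
v=(u-\theta)+(u-\theta')+(u-\theta+\theta').
\]
One of its last two summands lies in $L_c$, so $\cl(\theta')$ lies in the group generated by $c$ and $\cl(\theta)$. These roots $\theta'$ generate $u^\perp$. This contradicts the surjectivity of $\cl$.

Suppose $R\ne\emptyset$. If $v^2=10$ or $12$, then $u-\theta_1$ has degree $2$ or $3$, respectively, against \eqref{eq:nodouble}. So $v^2\ge14$, and the projection of $u$ to $v^\perp$ has square $2-36/v^2\ge-4/7$. Bessel's inequality for the orthogonal roots $\alpha,h\alpha$ gives $(u,\alpha)^2\le4/7$ for all $\alpha\in R$. Thus $u\perp R$ and $2\chi(u)=0$. Since $\deg u=6\le m$, this contradicts Lemma~\ref{lem:adjust}.

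Hence every triple $x_1,x_2,x_3$ consists of isotropic vectors with pairwise products at most $2$. The products are either $2,2,2$, with $v^2=12$ and degrees $4,4,4$, or $2,2,1$, with $v^2=10$ and degrees $4,3,3$.

\emph{Step 3: every triple lies in $L_1$.} Let $\alpha$ be a root of a fixed component and put $\delta=\alpha-h\alpha\in L$. Then $\delta^2=-4$, $\delta\perp v$, and $(x,\delta)=2(x,\alpha)$ for $x\in L$. If some triple is not orthogonal to $\delta$, number it so that $(x_1,\delta)\ge2$ and $(x_2,\delta)\le-2$. Then $x_1-x_2+\delta$ has square at least $0$ and degree $0$ or $\pm1$. By \eqref{eq:nodouble} it is zero.

So $x_1=x_2-\delta$, and all three products equal $2$. Replace $x_1+x_3$ by another decomposition, which exists by (ii). One of the new summands has product at least $2$ with $\delta$. By the same argument it equals $x_2-\delta=x_1$, a contradiction.

\emph{Step 4.} By Step 3 and Lemma~\ref{lem:even}, $\chi'(C)\ne0$. Number a triple so that $x_1$ is even and $(x_1,x_2)=2$. Each decomposition of $x_1+x_2$ forms a triple with the odd vector $x_3$, so one of its summands lies in $L_c$. Two such summands of equal degree differ by a root of $v^\perp$, so they have different classes. Hence at most two of them have any given degree.

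If $v^2=12$, this allows only two decompositions, against (ii). If $v^2=10$, it allows only four, so $Q=D_4\oplus A_1$. But then $\rk L-\ell=4$, so $v\in2L^\vee$ and the degree $3$ cannot occur.
\end{proof}

\subsection{Order Eight}
Let $q=8$, so $\gamma=h^2$. The lattice $D=K_-$ is negative definite of rank $6$ with $\ell\le2$, so $D\simeq D_6(-1)$. Let $\varepsilon_1,\dots,\varepsilon_6$ be its usual coordinates. Since $h^2=-1$ on $D$, the isometry $h$ is a signed permutation with three $2$-cycles, and it exchanges the two spinor classes. The roots of $D$ have nonzero class in $W$. The lattice $B=S_\gamma(M)$ projects onto $D$ with kernel $C$.

Let $P$ be the projection of $N'$ to $V$. The preimages in $N'$ of $x\in P$ are the vectors $x+d+c'$. Here $d$ runs over a coset of $D$, and, for each $d$, $c'$ runs over a coset of $C$. By the covering radii of $D_6$ and $E_8$, some preimage has square at least $x^2-\frac72$. So every nonnegative $x\in P$ has a preimage of square at least $-2$.

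\begin{lemma}\label{lem:P}
We have $P=\Z e\oplus\Z e'\oplus\Z u_1\oplus\dots\oplus\Z u_t$ with $t\in\{1,2,3\}$. Here $e,e'$ are isotropic with $(e,e')=\frac12$, and they are orthogonal to the $u_i$. On $z=\sum z_iu_i$ the form is $-|z|^2$, where $|z|^2$ is $z_1^2$, $z_1^2+2z_2^2$ or $z_1^2+z_2^2+z_3^2$, respectively.

Let $P_K$ be spanned by $2e,2e'$ and the $u_i$. For $x\in P$, the conditions $x\in P_K$, $2x\in M$, and $x+d\in K$ for some $d\in D_\Q$ are equivalent. If $t\ne3$, all degrees on $P$ are even.
\end{lemma}
\begin{proof}
We have $P=((M^\gamma)^\vee)^{-h}$ and $M^\gamma\otimes\Z_2=J^\gamma\perp J'^\gamma$. The discriminant group of $J'^\gamma$ is identified with that of $D$. Let $y\in(J'^\gamma)^\vee$ represent a spinor class. Then $y^2\in\frac12+\Z_2$ and $(y,hy)\in\Z_2$. So $2y,2hy$ span an $h$-stable summand of $J'^\gamma$, whose complement $J_1$ is even unimodular of rank $2$. With $y'=y-hy$ we obtain
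\[
P\otimes\Z_2=\tfrac14J^{-h}\perp\Z_2y'\perp J_1^{-h},\qquad(M\cap V)\otimes\Z_2=J^{-h}\perp2\Z_2y'\perp J_1^{-h}.
\]
Here $J^{-h}=(1-h+h^2-h^3)J$ is an even unimodular binary lattice scaled by $8$, and $y'^2$ is a unit. The lattice $J_1^{-h}$ is $0$, or $\langle2\epsilon\rangle$ for a unit $\epsilon$, or $J_1$.

Thus $P(2)$ is even hyperbolic of rank $3$, $4$ or $5$, with discriminant group $\Z/2$, $\Z/2\times\Z/4$ or $(\Z/2)^3$. In each case the signature determines the discriminant form. By \cite[Corollary~1.13.3]{Nik2}, $P(2)=U\oplus Q(-1)$ with $Q=A_1$, $A_1\oplus\langle4\rangle$ or $A_1^3$.

The lattice $P_K$ is the radical of $P(2)$ modulo $2$. So it is obtained $2$-adically by replacing $\frac14J^{-h}$ with $\frac12J^{-h}$. The remaining assertions follow from the displayed formulas and \eqref{eq:K}.
\end{proof}

If $x\in P_K$ and $x+d\in K$, then $d^2\equiv x^2\pmod2$. So $d$ runs over $D$ if $x^2$ is even, and over $\varepsilon_1+D$ if $x^2$ is odd.

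\begin{proposition}\label{prop:eight}
We have $\ord(h)\ne8$.
\end{proposition}
\begin{proof}
Since $v\in P_K$, the reduction \eqref{eq:reduced} in $P(2)$ lets us write
\[
v=2be+2ae'+z,\qquad1\le a\le b,\qquad0\le z_i\le a.
\]
Then $\deg e=a$, $\deg e'=b$ and $2m=4ab-|z|^2$.

\emph{Step 1: the case $a=1$.} Lemma~\ref{lem:average} gives $e\perp R$, so $2\chi(4e)=0$. By Lemma~\ref{lem:adjust}, $R=\emptyset$, $\chi(4e)=\frac12$ and $m\le7$. A preimage $y$ of $e$ has $4\chi(y)=\chi(4e)\ne0$. Also $t=3$, and $(b,|z|^2)$ is $(3,0)$, $(3,2)$ or $(4,2)$.

\emph{Step 2: the case $a\ge2$.} Here $b\le m/2$, that is, $|z|^2\le4b(a-1)$. This follows from $|z|^2\le3a^2$, except when $a=3$ or $a=b=2$. For $a=3$ the even number $|z|^2$ is at most $22$, and for $a=b=2$ we use $m\ge5$.

So Lemma~\ref{lem:average} applies to preimages of $e$ and $e'$. It shows that $e,e'\perp R$, and that the two values of $\chi$ cannot both lie in $\frac14\Z/\Z$. Let $y$ be a preimage of $e$ or $e'$ with $4\chi(y)\ne0$.

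Let $\alpha\in R$ have orbit length $j$. The $V$-component $x_\alpha\in P$ of $(1-h)\alpha$ has square $-8/j$ and is orthogonal to $e,e',z$. If $j=4$, then $\alpha\in K$, so $x_\alpha$ has even product with all vectors of even square in $P_K$. This forces $t=2$ and $x_\alpha=\pm u_2$. In every case $x_\alpha$ is a multiple of some $u_i$ with $z_i=0$. For $\alpha,\alpha'$ in one component, $(x_\alpha,x_{\alpha'})=4(\alpha,\alpha')/j$. Hence all components have size $2$.

\emph{Step 3: the character $\chi_2=2\chi$.} In both cases $\chi_2$ is $h$-invariant on $N'$. If $y''\in N'$ projects to $x\in P$, then $4\chi_2(y'')=\chi_2(4x)$. This vanishes for $x=e,e'$, which are orthogonal to $R$, and for $x\in P_K$. So $4\chi_2=0$ on $N'$. Since
\[
C=(1-\iota)M=(1+h+h^2+h^3)(1-h)M,
\]
we get $\chi_2(C)=0$.

Next, $(1+\gamma)B\subset C$, while $(1+h)y\in B$ has $\chi_2((1+h)y)=4\chi(y)\ne0$. So $\chi_2$ induces an $h$-invariant character of $D$ of order exactly $2$. Its kernel is of type $D_2\oplus D_4$ or $D_3\oplus D_3$, with squared covering radius $2$. Finally, if $y''$ projects to $x\in P_K\cap R^\perp$, then $(1+\gamma)y''\in2x+C$. Hence $4\chi(y'')=\chi_2(2x)=0$.

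\emph{Step 4: $a\ne1$.} For $a=1$, the character $4\chi$ descends to $P$, and it vanishes on $P_K$ but not on $e$. Also $\chi(C)$ contains $4\chi(y)\ne0$. Consider $e'+2e$ and $e'+3e+u$, where $u=0$ if $z=0$, and otherwise $u=u_i$ for some $i$ with $z_i=1$. Both vectors lie outside $P_K$, have square at least $2$ and have degree at most $m$.

One of them, say $x$, is killed by $4\chi$. Choose $d$ with $d^2\ge-2$ so that $\chi_2$ vanishes on the preimages $x+d+c'$. Since $x+d\notin K$, Lemma~\ref{lem:C}(2) gives such a preimage in $\ker\chi$ with $c'^2>-4$. Its square exceeds $-4$, so it is short.

\emph{Step 5: $a\ge2$ is impossible.} Put $x=2e+2e'+\sum_{z_i>0}u_i$. Then $x^2\ge1$ and $(v-x)^2\ge(a-1)^2$. Both vectors are positive and lie in $P_K\cap R^\perp$. Both have square at least $3$ if some orbit has length $4$, since then $t=2$ and $z_2=0$. Exchanging them if necessary, assume $\deg x\le m$.

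By Step 3, we can choose $d$ so that $x+d\in K$ and $\chi_2$ vanishes on its lifts. We take $d=\pm\varepsilon_i$ if $x^2$ is odd, and $d=0$ or a root if $x^2$ is even. Then $x+d$ is nonnegative.

If some component is moved, this contradicts Lemma~\ref{lem:moved}. If some orbit has length $4$, the minimal lifts of $x+d$ are nonnegative, against Lemma~\ref{lem:adjust}. So all orbits have length $2$, and $R$ is orthogonal to $C$ and to $y$. Therefore $\chi$ is $h$-invariant on $C$, and $\chi(C)$ contains $4\chi(y)\ne0$. Let $c$ be the corresponding class, which is fixed by $h$. By Lemma~\ref{lem:C}, $x+d$ has a short lift unless it is isotropic with class in $\{0,c\}$.

If $x^2=1$, then $x+d$ and $-h(x+d)$ differ by the root $d+hd$. So $\cl(x+d)$ is not fixed by $h$. If $x^2=2$ and $d$ is a root, we may take for $d$ any root on which $\chi_2$ is nonzero. These roots generate $D$, so their classes generate $W$, and we can arrange $\cl(x+d)\notin\{0,c\}$. In all cases we obtain a short vector.
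\end{proof}

\section{The Exceptional Cases}\label{sec:examples}
\begin{proposition}\label{prop:examples}
For $m=2,3,4$ there is an admissible triple without short vectors and with $\rk M^g\ge3$.
\end{proposition}
\begin{proof}
For $m=4$, let $g$ be the reflection in a vector $x$ of square $2$, and take $\chi(x)=\frac12$ and $v=2x$. Then $N_0=\Z v$.

For $m=2$, let $g$ be $-1$ on a primitive copy of $U(2)$, with basis $e,f$, and $+1$ on its complement. Take $\chi(e)=\chi(f)=\frac12$ and $v=e+f$. Then $N_0=\Z v\oplus\langle-4\rangle$.

The case $m=3$ needs an isometry of order $8$.

\emph{The lattice.} Let $L=U\oplus D_4(-1)\oplus\Z r$ with $r^2=-2$, and let $e,f$ be the basis of $U$. Let $C=E_8(-2)$, with an isometry $\gamma$ of square $-1$ and with $\ip\cdot\cdot$ as before. The groups $L/2L^\vee$ and $C/(1-\gamma)C$ are four-dimensional symplectic spaces over $\mathbb F_2$, for the forms $(x,x')$ and $\ip{(1-\gamma)y}{y'}$. Fix a symplectic isomorphism, and write $x\sim y$ when the classes correspond. Put
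\[
N'=\{x+\tfrac12(1-\gamma)y:x\in L,\ y\in C,\ x\sim y\}.
\]
This is an even lattice. Its dual is generated by $L^\vee$, $\frac12(1-\gamma)C$ and the vectors $\frac12(x+y)$ with $x\sim y$. So $h=(-1)\oplus\gamma$ acts trivially on $A_{N'}$.

Choose $\rho\sim e-f$ with $\ip\rho\rho=2$. Adjoin an orthogonal vector $\tau$ of square $-\frac12$, fixed by $h$, and put
\[
\alpha=\tfrac12(e-f+\rho)+\tau,\qquad N=N'+\Z\alpha,\qquad\alpha_i=h^i\alpha,\qquad g=hs_\alpha,
\]
where $s_\alpha$ is the reflection in $\alpha$. The $\alpha_i$ are four orthogonal roots. The lattice $N$ is even of signature $(1,15)$. The isometry $g$ has no fixed vectors and acts trivially on the $2$-group $A_N$.

Modulo $2$, $C$ is isotropic and pairs with $N'$ with rank $4$, so the form on $N'$ has rank at least $8$. The vector $2e$ lies in its radical and $(2e,\alpha)$ is odd. So the form on $N$ has rank at least $10$ modulo $2$, and $A_N$ needs at most $6$ generators. As $\Z r$ is an orthogonal summand of $N$, \cite[Theorem~1.12.2]{Nik2} gives a primitive embedding $N\subset M$. Extend $g$ by the identity on $N^\perp$.

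\emph{The character.} We have $(1-g)^{-1}\alpha=\alpha-2\tau$. This is not in $N$, since $e-f+\rho\notin N'$. Also $2\alpha=(1-g^4)\alpha$. So there is an invariant character with $\chi(\alpha_i)=\frac12$, and we may choose $\chi(r)=\frac12$. Then $2\chi$ is $h$-invariant.

From $g(2e)=-2e-\alpha_1$ we get $2\chi(2e)=\frac12$. From $2e-2f=\alpha_0-\alpha_1+\alpha_2-\alpha_3$ we get $\chi(2f)=\chi(2e)$. Hence $\chi(2e+2f)=\frac12$, and $v=2e+2f-r$ lies in $N_0$. It is primitive, with $gv=-v$ and $v^2=6$.

\emph{Short vectors.} All degrees on $N$ are even, so up to sign a short vector $a$ has degree $0$ or $2$. Its coordinates along the $\alpha_i$ lie in $\frac12\Z$ and have integral sum. Subtracting an integral combination of the $\alpha_i$, we can make them at most $\frac12$ in absolute value, with sum zero. This gives $a'\in N'$ with $a'^2\ge-2$ and $2\chi(a')=0$. Let $x$ be its $L$-component. If $x\notin2L^\vee$, then $a'^2\le x^2-2$.

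In degree $0$ it follows that $x\in2L^\vee\cap v^\perp$, so $x^2\in4\Z$ and $a'=0$. Then $a=\pm\alpha_i$, which is not in $N_0$.

In degree $2$, use $L\cap v^\perp=A_2(-1)\oplus D_4(-1)$. We find that $a'$ is $r$, $2e-r$ or $2f-r$, or a vector of square $-2$ lying over $e$, $f$ or $e+f-r$.
\begin{itemize}
\item If $a'=r$, then $a=r\notin N_0$.
\item On $2e-r$ and $2f-r$ we have $2\chi=\frac12$.
\item Over $x=e$ or $f$ we have $4\chi(a')=2\chi(2x)=\frac12$.
\item Over $e+f-r$ we have $a'=e+f-r+b/2$, where $b$ is a minimal vector of $(1-\gamma)\rho+2C$. Then $(a',\alpha_0+\alpha_3)=-\frac12\ip b{(1-\gamma)\rho}$ is even. Since $g^2=h^2s_{\alpha_3}s_{\alpha_0}$, we get $\chi(h^2a')=\chi(a')$. So $2\chi(a')=\chi(2e+2f-2r)=\frac12$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\section{Proof of the Main Theorems}
Put $m=n-1$. Write $H=v^\perp$ inside the Mukai lattice $\Lambda=\mathrm{II}_{4,20}$, with $v^2=2m$, and let $\sigma$ be the symplectic form. A \emph{wall vector} is an $a\in\Lambda\setminus\Q v$ with $a\perp\sigma$, $a^2\ge-2$ and $|(a,v)|\le m$. We use the following results.
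\begin{enumerate}
\item[(A)] The monodromy operators are the orientation-preserving isometries of $H$ acting on $A_H$ by $\pm\id$. Those acting by $-\id$ extend to $\Lambda$ with $v\mapsto-v$ \cite[\S9]{Mar}.
\item[(B)] The K\"ahler cone is one of the chambers cut out of the positive cone by the hyperplanes orthogonal to wall vectors \cite{BM,BHT,Mon2,AV}.
\item[(C)] Every period, with any of its chambers as K\"ahler cone, is realized by a marked manifold. A monodromy operator preserving the period and the K\"ahler cone is induced by an automorphism \cite[Theorem~1.3 and \S5]{Mar}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le2$ there is nothing to prove. Let $n\ge6$, and let $\varphi$ be symplectic of zero entropy, acting on $A_H$ by $-\id$. Extend $\varphi^*$ to $F\in O(\Lambda)$ with $Fv=-v$. The action of $\operatorname{Aut}(X)$ on $H$ has finite kernel, so $F$ has infinite order by \cite[Theorem~1.1]{FWZ}. Thus $F$ is parabolic on $H^{1,1}(X,\mathbb R)$ and fixes a primitive isotropic class $e\in H\cap H^{1,1}(X)$; see \cite{Og1}.

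Let $g$ be the isometry induced on $M=e^\perp/e$. It preserves the positive three-space spanned by $\operatorname{Re}\sigma$, $\operatorname{Im}\sigma$ and $v$, so it has finite order $q$. Let $\widetilde N\subset\Lambda_\Q$ be the sum of the generalized eigenspaces of $F$ for eigenvalues other than $1$. It is orthogonal to $e$ and $\sigma$, and it maps isomorphically onto $N_\Q$, where $N=S_g(M)$.

A representative in $\Lambda$ of $y\in N$ has the form $\tilde y+\chi(y)e$, with $\tilde y\in\widetilde N$ and $\chi(y)\in\Q$. Modulo $\Z$, this defines a $g$-invariant character whose kernel is the image of $\widetilde N\cap\Lambda$. So $(g,\chi,v)$ is admissible. Theorem~\ref{thm:lattice} gives a wall vector $a\in\widetilde N$. By (B), $(a,\kappa)$ has a constant nonzero sign as $\kappa$ runs over the K\"ahler cone. But $\sum_{i<q}F^{-i}a=0$, so $\sum_{i<q}(a,F^i\kappa)=0$. This contradiction proves the first assertion.

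For the second, take a triple from Proposition~\ref{prop:examples} and put $T=M^g$. Write $\chi=(\,\cdot\,,\xi)$ with $\xi\in N_\Q$. Invariance means $(1-g)\xi\in N^\vee$, so $x=(1-g)\xi+t$ lies in $M$ for some $t\in T^\vee$. We may change $t$ by any vector of $T$. Adding large multiples of a negative vector independent of $t$ keeps its divisibility in $T^\vee$ bounded. So we may assume that $t\ne0$ and that all nonzero vectors of $T^\vee\cap\Q t$ have square less than $-2-m/2$.

On $\Lambda=U\oplus M$, with basis $e,f$ of $U$, define
\[
Fe=e,\qquad Ff=f+x-\tfrac12x^2e,\qquad Fy=gy-(gy,x)e\quad(y\in M).
\]
This isometry has infinite order and spectral radius $1$, and it fixes $T'=T\cap t^\perp$. The map $y\mapsto\tilde y=y-(y,\xi)e$ identifies $N_\Q$ equivariantly with a subspace $\widetilde N\subset\Lambda_\Q$, and it identifies $N_0$ with $\widetilde N\cap\Lambda$. Take $\tilde v$ as the Mukai vector and a very general period in $T'\otimes\mathbb C$. The Picard lattice is then hyperbolic, so the corresponding manifolds are projective.

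Choose a positive algebraic class $\kappa\perp\widetilde N$ with $(\kappa,e)>0$. We claim that for $s\gg0$ no wall meets the segment from $\kappa+se$ to $F\kappa+se$. Let $a$ be a wall vector.

If $(a,e)\ne0$ and $a$ is orthogonal to a point $y$ of the segment, the Cauchy--Schwarz inequality in $y^\perp\cap\tilde v^\perp$ gives
\[
1\le(a,e)^2\le(2+m/2)\,(y,e)^2/y^2.
\]
This fails for large $s$, uniformly in $a$ and $y$.

If $(a,e)=0$, the image of $a$ in $M$ is $y+t'$ with $y\in N_\Q$ and $t'\in T^\vee\cap\Q t$. Since $y^2\le m/2$, we have $t'=0$. So $a=\tilde y+ce$ with $y\in N$. Here $c\ne0$, since the triple has no short vector. Hence $a$ has the constant product $c(e,\kappa)\ne0$ with all points of the segment.

Thus $F$ preserves a chamber, and (A) and (C) give the required automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $L=U\oplus U\subset\Lambda$ contain $v$. Choose a positive $\kappa\in L\cap v^\perp$ orthogonal to no wall vector in $L$, and put $k=m+3$. Choose a primitive $t\in L^\perp$ with $t^2=2-k^2\kappa^2$, so that $\eta=k\kappa+t$ has square $2$. Take a very general period orthogonal to $L\oplus\Z t$. The corresponding manifolds are projective.

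Let $F$ be the isometry that is $-1$ on $L$ and $+1$ on $L^\perp$, followed by the reflection in $\eta$. Then $Fv=-v$ and $F$ fixes the period. On the Picard lattice, $F$ is the product of two involutions that preserve the positive cone and the walls, and fix $\kappa$ and $\eta$, respectively. On the plane spanned by $\kappa,\eta$ it has an eigenvalue greater than $1$. By (A) and (C), it suffices to show that no wall meets the segment $[\kappa,\eta]$.

Suppose the wall of $a=a'+j\eta$ does, with $a'\in L$. By the choice of $\kappa$ we may assume $j>0$. Put $c=-(a',\kappa)$. Then $(a,\eta)\le0\le(a,\kappa)$, so
\[
c_0:=\max(1,2j/k)\le c\le jk\kappa^2.
\]
Also $a'^2\le m/2+c^2/\kappa^2$, so
\[
a^2\le\frac m2+\frac{c^2}{\kappa^2}-2jkc+2j^2.
\]
The right side decreases in $c$ on this range. Using $c_0\le j$ and $2j^2\le jkc_0$, we get $a^2\le m/2-(k-1)<-2$, a contradiction.

For the lower bound, let $F$ extend any $\varphi^*$ as in the theorem, and put $\lambda=\lambda(\varphi)$ and $Y=\Lambda^{-F}$. The lattice $Y\cap v^\perp$ is orthogonal to $\sigma$ and to the eigenvectors for $\lambda^{\pm1}$. So $Y$ is hyperbolic, of some rank $r\le20$. It contains no wall vector, since $F$ preserves the K\"ahler cone. As $F$ acts by $-1$ on the discriminant group of $Y^\perp$,
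\[
|\det Y|\le\det(1+F|_{Y^\perp})\le2^{22-r}(1+\lambda)(1+\lambda^{-1}).
\]
Now \eqref{eq:pack} gives $2m<2^{21}(\lambda+3)$.
\end{proof}

\end{document}
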